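# A short common proof of the classical and free Φ-moment Johnson–Schechtman inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jiao, Sukochev, Xie and Zanin determined, up to constants, the Φ-moment of a sum of independent or freely independent random variables, positive or symmetric, for every Orlicz function Φ with the Δ₂-condition. We prove all four statements by one elementary argument. The upper bound is a truncated Chernoff estimate. The lower bound for symmetric variables comes from testing the sum against a product of unitaries. Independence is used only through the rule τ(ab) = τ(a)τ(b).

## 1. The theorem

Let $\mathcal M$ be a von Neumann algebra with a faithful normal tracial state $\tau$. A *random variable* is a self-adjoint operator $x$ affiliated with $\mathcal M$. Its law is $E\mapsto\tau(1_E(x))$, and we write $P(|x|>t)=\tau(1_{(t,\infty)}(|x|))$. It is *symmetric* if $x$ and $-x$ have the same law. Classical probability is the case $\mathcal M=L_\infty$, $\tau=\mathbb E$.

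Given random variables $x_1,\dots,x_n$, let $\mathcal A_k$ be the algebra of bounded Borel functions of $x_k$. Let $\mathcal B_k$ be the von Neumann algebra generated by the $\mathcal A_j$ with $j\ne k$. Following Junge and Xu [JX], call the $x_k$ *independent* if
$$\tau(ab)=\tau(a)\tau(b)\qquad(a\in\mathcal A_k,\ b\in\mathcal B_k,\ 1\le k\le n).\tag{I}$$

Classically independent variables satisfy (I), and so do free ones. Indeed, $1$ and the alternating products of centred elements of the $\mathcal A_j$, $j\neq k$, span a weak\*-dense subspace of $\mathcal B_k$. For each such element $b$, the definition of freeness gives $\tau((a-\tau(a))b)=0$.

Put $S=\sum_k x_k$. Let $\mu=\mu(X)$ be the decreasing rearrangement of the disjoint sum $X=\bigoplus_kx_k$. Thus $\mu\geq 0$ is the nonincreasing function on $(0,n)$ such that
$$\int g(\mu)=\sum_k\tau\,g(|x_k|)\qquad\text{for all Borel }g\ge0.\tag{1}$$
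Integrals without limits are over $(0,n)$. Norms of $X$ are, as usual, those of $\mu$.

An *Orlicz function* is an even convex function $\Phi:\mathbb R\to[0,\infty)$ with $\Phi(0)=0$. We exclude the trivial case $\Phi\equiv0$ and put $\Phi(\infty)=\infty$.

**Theorem.** *Let $\Phi$ be an Orlicz function with $\Phi(2t)\le K\Phi(t)$ for all $t$, and put $r=\log_2(2K)$. Let $x_1,\dots,x_n$ satisfy (I) and be either all positive or all symmetric. Put*
$$H=\int_0^1\Phi(\mu),\qquad m=\begin{cases}\|\mu\|_{L_1}&\text{in the positive case},\\ \|\mu\|_{L_1+L_2}&\text{in the symmetric case}.\end{cases}$$
*Then, with infinite values allowed,*
$$\tau\,\Phi(S/r)\le H+12K\,\Phi(m),\tag{2}$$
$$\max\{H,\Phi(m)\}\le\tau\,\Phi(3S).\tag{3}$$
*Consequently,*
$$\frac{H+\Phi(m)}{2K^2}\le\tau\,\Phi(S)\le12K^{1+\lceil\log_2r\rceil}\,\bigl(H+\Phi(m)\bigr).$$

The last line follows from (2) and (3) by iterating the Δ₂-condition. For classically independent variables it is Theorem 1.3 of [JSXZ], and for free variables it is Theorem 1.5 of [JSXZ]. These are the two main theorems of that paper.

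## 2. Earlier proofs, and what is new

**The original proof.** The paper [JSXZ] treats the two settings separately. Its classical proof uses the Kruglov operator, majorization results for independent sums, and the Johnson–Schechtman theorem [JS] in $L_1$. Its free proof uses the free Kruglov operator and the free Johnson–Schechtman inequalities of Sukochev and Zanin [SZ].

**The classical case.** Two-sided estimates of Φ-moments, in a different form, go back to Klass [K]. The shortest route I know to the upper bound is to integrate a Fuk–Nagaev tail inequality [FN], as Petrov does in [P]. The usual lower bound for symmetric variables has three parts: Lévy's inequality, a comparison of $\max_k|x_k|$ with the disjoint sum, and a separate $L_1$ estimate of Khintchine type.

**The free case.** The simplest earlier approach I know is that of Cadilhac and Ricard [CR, §§3 and 4.1]. They estimate the $K$-functionals of a free sum using a factorization of the summands and Voiculescu's operator norm inequality. Their method also handles amalgamation and all fully symmetric norms, which are not considered here. It does not cover classical variables, for which Voiculescu's inequality is false.

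**Condition (I).** Jiao, Sukochev and Zanin [JSZ, Theorem 1.6] proved the equivalence under (I), for positive or centred variables, by interpolation. They require Φ to be $p$-convex for some $p>1$. This excludes $|t|$ and $|t|\log(1+|t|)$, so their result does not contain the theorems of [JSXZ].

**What is new.**

1. One short proof covers the classical and free theorems at full strength. It needs no Kruglov operator, free product construction or interpolation. It invokes no inequality of Voiculescu, Rosenthal, Khintchine or Lévy.
2. The new step is Lemma 2, which gives both terms of the lower bound at once. Cadilhac and Ricard test $S$ against a *sum*, whose norm must be controlled by Voiculescu's inequality. We test it against a *product of unitaries*, whose norm is $1$. In the classical case this one computation replaces all three parts of the usual lower bound.
3. As a by-product, the hypothesis $p>1$ is removed from [JSZ, Theorem 1.6(i),(ii)] for finite sums. The centred case is deduced in Section 6.

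The test operator is a variant of the complex Riesz products of Salem and Zygmund [SaZ]. The upper bound combines two known ideas. One is the Fuk–Nagaev truncation. The other is the use of the Golden–Thompson inequality for exponential moments, as in Ahlswede–Winter [AW] and Junge–Zeng [JZ].

## 3. Three standard facts

Besides functional calculus and the inequalities of Hölder and Jensen, we use three facts. None involves independence, and each is proved in a few lines in the appendix.

**(A) Union bound** (see [FK]). Projections satisfy $\tau(\bigvee_k q_k)\le\sum_k\tau(q_k)$. For random variables $a,b$ and $s,t\ge0$,
$$P(|a+b|>s+t)\le P(|a|>s)+P(|b|>t).$$

**(B) Golden–Thompson inequality** (see [R]). For self-adjoint $a,b\in\mathcal M$, we have $\tau(e^{a+b})\le\tau(e^ae^b)$.

**(C) Duality.** Let $U$ be the set of measurable $u:(0,n)\to[0,1]$ with $\int u^2\le1$. Then $\|\mu\|_{L_1+L_2}=\sup_{u\in U}\int\mu u$.

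## 4. The upper bound

Inequality (2) is trivial if $m=0$ or $m=\infty$, so assume $0<m<\infty$ in this section.

**Lemma 1.** *For $t\ge m$,*
$$P(|S|>rt)\le\bigl|\{s\in(0,1):\mu(s)>t\}\bigr|+2e\,(m/t)^r.$$

*Proof.* Let $p=1$ in the positive case and $p=2$ in the symmetric case. Put
$$y_k=\operatorname{sgn}(x_k)\min(|x_k|/t,1),\qquad Y=\sum_ky_k,\qquad u=\min(\mu/t,1).$$
Then
$$\sum_k\tau|y_k|^p=\int u^p\le m/t.\tag{4}$$
For $p=1$ this is clear. For $p=2$, (C) gives
$$\|u\|_2^2\le\frac1t\int\mu u\le\frac mt\max(1,\|u\|_2).$$
Since $m/t\le1$, this forces $\|u\|_2\le1$, and (4) follows.

Put $\lambda=\log(t/m)\ge0$. We have $|y_k|\le1$, and $\tau(y_k)=0$ if $p=2$. The exponential series therefore gives $\tau(e^{\pm\lambda y_k})\le1+e^\lambda\tau|y_k|^p$. Splitting off one summand at a time by (B) and (I), and then using (4), we get
$$\tau(e^{\pm\lambda Y})\le\prod_k\tau(e^{\pm\lambda y_k})\le\exp(e^\lambda m/t)=e.$$
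By Markov's inequality, $P(|Y|>r)\le2e\cdot e^{-\lambda r}=2e(m/t)^r$.

Now apply (A) to $S=tY+\sum_k(x_k-ty_k)$. Since $P(|x_k-ty_k|>0)=P(|x_k|>t)$,
$$P(|S|>rt)\le P(|Y|>r)+\sum_kP(|x_k|>t)\le2e(m/t)^r+|\{\mu>t\}|.$$
By (4), the set $\{\mu>t\}$ has measure at most $1$. As $\mu$ is nonincreasing, this set lies in $(0,1]$. ∎

*Proof of (2).* Integrate against $d\Phi(t)$, using the bound $1$ for $t<m$ and Lemma 1 for $t\ge m$:
$$\tau\,\Phi(S/r)=\int_0^\infty P(|S|>rt)\,d\Phi(t)\le\Phi(m)+H+2e\int_m^\infty(m/t)^r\,d\Phi(t).$$
Since $2^r=2K$, the last integral is at most
$$\sum_{j\ge0}2^{-jr}\Phi(2^{j+1}m)\le\sum_{j\ge0}(2K)^{-j}K^{j+1}\Phi(m)=2K\Phi(m).$$
Finally, $1+4eK\le12K$ because $K\ge1$. ∎

## 5. The lower bound

It suffices to prove
$$m\le3\|S\|_1\qquad\text{and}\qquad\int_0^1(\mu-t)_+\le\tau\,(3|S|-t)_+\quad(t\ge0).\tag{5}$$
Indeed, the first inequality and Jensen's inequality give $\Phi(m)\le\tau\Phi(3S)$. Also
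$$\Phi(s)=\int_{[0,\infty)}(|s|-t)_+\,d\nu(t),$$
where $\nu$ is the positive measure with $\nu[0,t]=\Phi'_+(t)$. Integrating the second inequality against $\nu$ gives $H\le\tau\Phi(3S)$. So (5) implies (3).

We may assume $S\in L_1$, since otherwise (5) is trivial. Then each $x_k\in L_1$. To see this, choose $c$ so that the projection $q=1_{[0,c]}(|S-x_k|)\in\mathcal B_k$ is nonzero, and put $v=\operatorname{sgn}(x_k)1_{[0,N]}(|x_k|)$. By (I),
$$\tau(vx_k)\,\tau(q)=\tau(vx_kq)\le\|S\|_1+c.$$
Letting $N\to\infty$ gives $\tau|x_k|<\infty$.

### Positive variables

Here $m=\|S\|_1$. Put $q_k=1_{(t,\infty)}(x_k)$ and $q=\bigvee_kq_k$. Then $\tau(x_kq_k)\le\tau(x_kq)$ and $\tau(q)\le\sum_k\tau(q_k)$. Hence
$$\int(\mu-t)_+=\sum_k\bigl(\tau(x_kq_k)-t\,\tau(q_k)\bigr)\le\tau\bigl((S-t)q\bigr)\le\tau\,(S-t)_+,$$
which proves (5).

### Symmetric variables

**Lemma 2.** *For all $u\in U$ and $t\ge0$,*
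$$\int(\mu-t)\,u\le\tau\,(3|S|-t)_+.$$

Taking $t=0$ and using (C) gives the first inequality in (5). Taking for $u$ the indicator of $(0,1)\cap\{\mu>t\}$ gives the second. So the lemma completes the proof of the theorem.

*Proof.* Replace $u$ by its conditional expectation given $\mu$ on $(0,n)$. This keeps $u$ in $U$ and does not change the left side. So we may assume $u=g(\mu)$ with $g$ Borel and $0\le g\le1$. Define
$$h_k=\operatorname{sgn}(x_k)\,g(|x_k|),\qquad W=e^{ih_1}e^{ih_2}\cdots e^{ih_n},\qquad V=\frac{W-W^*}{2i}.$$
We estimate $\tau(SV)$ from both sides.

*From below.* Fix $k$, and let $j\ne k$. In the word $x_kW$, the only letter that depends on $x_j$ is $e^{ih_j}$. By cyclicity of $\tau$ and (I), this letter can be replaced by its trace. Doing so for each $j\ne k$ gives
$$\tau(x_kW)=\tau(x_ke^{ih_k})\prod_{j\ne k}\tau(e^{ih_j}).$$
(If $x_k$ is unbounded, first truncate the leading factor $x_k$, then pass to the limit in $L_1$.)

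By symmetry, $\tau(e^{ih_j})=\tau(\cos h_j)\ge1-\frac12\tau(h_j^2)$. By (1), $\sum_j\tau(h_j^2)\le\int u^2\le1$. So the product above is real and at least $1-\frac12\sum_j\tau(h_j^2)\ge\frac12$. Since $\sin s\ge\frac23s$ on $[0,1]$, we also have $x_k\sin h_k\ge\frac23|x_k|\,g(|x_k|)\geq 0$. Therefore
$$\tau(SV)=\sum_k\operatorname{Im}\tau(x_kW)\ge\frac12\sum_k\tau(x_k\sin h_k)\ge\frac13\int\mu u.\tag{6}$$

*From above.* Since $W$ is unitary, $\|V\|_\infty\le1$. Telescoping the product gives
$$\|V\|_1\le\|W-1\|_1\le\sum_k\|e^{ih_k}-1\|_1\le\sum_k\|h_k\|_1\le\int u.$$
Truncating at $\pm t$, write $3S=a+b$ with $\|a\|_\infty\le t$ and $|b|=(3|S|-t)_+$. Then
$$3\,\tau(SV)\le\|a\|_\infty\|V\|_1+\|b\|_1\|V\|_\infty\le t\int u+\tau\,(3|S|-t)_+.\tag{7}$$
Comparing (6) and (7) proves the lemma. ∎

## 6. A by-product: centred variables

This section is not needed for the theorems of [JSXZ].

**Corollary.** *Let Φ be as in the theorem. Let $x_1,\dots,x_n$ be integrable, satisfy (I), and have $\tau(x_k)=0$. Then $\tau\Phi(S)$ is equivalent to $H+\Phi(\|\mu\|_{L_1+L_2})$, with constants depending only on $K$.*

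*Proof.* In $\mathcal M\bar\otimes\mathcal M$, whose trace we also denote by $\tau$, put $\tilde x=x\otimes1-1\otimes x$. The $\tilde x_k$ are symmetric with sum $\tilde S$. They satisfy (I), as one checks on elementary tensors. Let $\tilde H,\tilde m$ be the quantities of the theorem for this family, and put $m=\|\mu\|_{L_1+L_2}$.

The law of $\tilde x$ is that of $\xi-\xi'$, where $\xi,\xi'$ are classically independent and each has the law of $x$. If $x$ is centred, then $\xi=\mathbb E(\xi-\xi'\mid\xi)$. Conditional expectations contract $L_1+L_2$, so $m\le\tilde m$. The triangle inequality gives $\tilde m\le2m$.

For centred $x$ and even convex $\psi\ge0$, Jensen's inequality gives
$$\tau\psi(x)\le\tau\psi(\tilde x)\le\tau\psi(2x).$$
With $x=S$ and $\psi=\Phi$, this yields $\tau\Phi(S)\le\tau\Phi(\tilde S)\le K\tau\Phi(S)$. With $x=x_k$ and $\psi=(\Phi-c)_+$, it yields $H\le\tilde H\le KH$, because
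$$H=\inf_{c\ge0}\Bigl(c+\sum_k\tau\,(\Phi(x_k)-c)_+\Bigr).$$
Now apply the theorem to the $\tilde x_k$. ∎

## Appendix: proofs of the standard facts

**(A)** The first claim follows from Kaplansky's formula $\tau(q\vee q')+\tau(q\wedge q')=\tau(q)+\tau(q')$. For the second, put $q=1_{(s,\infty)}(|a|)\vee1_{(t,\infty)}(|b|)$ and $f=1_{(s+t,\infty)}(|a+b|)$. On the range of $1-q$ we have $\|(a+b)\xi\|\le(s+t)\|\xi\|$, so $f\wedge(1-q)=0$. Kaplansky's formula then gives $\tau(f)\le\tau(q)\le P(|a|>s)+P(|b|>t)$.

**(B)** For positive $A,B\in\mathcal M$ and integers $N\ge1$, Hölder's inequality gives
$$|\tau((AB)^{2N})|\le\|AB\|_{2N}^{2N}=\tau((BA^2B)^N)=\tau((A^2B^2)^N).$$
By iteration, $|\tau((e^{a/N}e^{b/N})^N)|\le\tau(e^ae^b)$ whenever $N$ is a power of $2$. By the Lie product formula, $(e^{a/N}e^{b/N})^N\to e^{a+b}$ in norm.

**(C)** Hölder's inequality shows that the supremum is at most the norm. For the converse there are three cases.

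- If $\mu\notin L_1$, the choice $u=n^{-1/2}$ makes the supremum infinite.
- If $|\{\mu>0\}|\le1$, take $u=1_{\{\mu>0\}}$.
- Otherwise choose $c>0$, by continuity, so that $u=\min(\mu/c,1)$ has $\int u^2=1$. Then $\mu=(\mu-c)_++cu$, and $u=1$ where $\mu>c$. Hence $\|\mu\|_{L_1+L_2}\le\int(\mu-c)_++c=\int\mu u$.
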